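# Sharp scaling laws for GHZ and random-state entanglement under local decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the entanglement of GHZ and Haar-random states of $N$ particles scales under independent noise. For GHZ-diagonal states in thermal baths we obtain the optimal exponential bound valid for any convex quantifier. For random states, no decaying bound of this kind exists while the coherent information of the channel is positive. Past that point we find the optimal bound for depolarization over most of the remaining noise range. We also derive the limiting logarithmic negativity per particle of random states, for every channel and every bipartition, and the exact depolarization strength at which the negativity vanishes.

## I. Introduction

Entangled states are now prepared on ever larger registers, and each added particle brings its own noise. The amount of entanglement that survives can be exponentially small long before the state becomes separable [1]. Its scaling with the number $N$ of particles is therefore the relevant measure of robustness.

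Aolita *et al.* [2] bounded this amount for any convex quantifier. For GHZ-diagonal states under depolarization or dephasing of strength $p$ they obtained the tight factor $(1-p)^N$. Their thermal bound covers only pure GHZ states and is not tight, as the review [3] records. They also observed numerically that random states violate the GHZ law, in a way that depends on the bipartition.

Later work determined the entanglement depth of noisy GHZ states [4]. For random states, concentration of entanglement is known [5]. Negativities and separability thresholds are known when a subsystem is traced out [6,7], and negativities under global white noise [8]. For local depolarization, Sommers *et al.* [9] analyzed the spectrum of Haar-random codes and located their threshold at the hashing bound. Closest in method is decoupling theory. Cheng, Dupuis and Gao [10] bounded the decoupling error by Rényi entropies, and Cheng, Gao, Li and Qiu [11] found its exact exponents for the partial trace. To our knowledge, none of these works gives the decay rate of random-state entanglement under local noise.

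Here we replace the thermal bound of [2] by the optimal one. We then extend the theory from GHZ states to almost all pure states, with matching upper and lower bounds.

Section II introduces the states and quantifiers, and Sec. III the noise. Section IV contains the bounds for convex quantifiers. Section V treats the negativity, and Sec. VI concludes. Technical steps are in the appendices.

## II. States and entanglement quantifiers

A *generalized GHZ state* is $\alpha|k\rangle\pm\beta|\bar k\rangle$, where $k$ is an $N$-bit string, $\bar k$ is its complement and $\alpha\beta\neq0$. Mixtures of these are *GHZ-diagonal*. A *random state* of $N$ particles with $d$ levels is $\psi=|g\rangle\langle g|/\|g\|^2$, where $g$ has $D=d^N$ independent standard complex Gaussian entries.

A *convex quantifier* $E$ is convex, vanishes on fully separable states and has maximal value $E_{\max}$. The entanglement weight [12] is

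$$w(\rho)=1-\max\{\operatorname{Tr}\sigma:\ 0\le\sigma\le\rho,\ \sigma\text{ fully separable}\}.$$

Convexity gives

$$E(\rho)\le w(\rho)\,E_{\max}.\tag{1}$$

Since $w$ is itself a convex quantifier with maximum 1, it is the best constant in (1).

A cut $A|B$ has $a\le b$ particles on its two sides, with $a/N\to\theta\in(0,1/2]$. Its negativity is $\mathrm{Neg}=(\|\rho^{T_A}\|_1-1)/2$, and $\rho$ is PPT if this vanishes.

Logarithms are binary, $H$ is the entropy, and $\|\cdot\|$ is the operator norm. The channel is fixed as $N\to\infty$. "W.h.p." means with probability tending to one, and "poly" is a polynomial in $N$. We write $x_N\doteq y^N$ if $x_N^{1/N}\to y$ in probability. Throughout,

$$s\in[0,1/2],\qquad r=1/(1-s).$$

## III. Noise models

The evolution is $\Lambda=\mathcal E^{\otimes N}$. The one-particle channel has Choi state

$$J=\frac1d\sum_{ij}|i\rangle\langle j|\otimes\mathcal E(|i\rangle\langle j|)$$

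on a reference $R$ and an output $S$. We restrict $S$ to the support of $\omega=\operatorname{Tr}_RJ$. The coherent information is $I=H(\omega)-H(J)$, and $\Gamma$ denotes transposition of $R$.

Up to unitaries, a unital qubit channel applies the Pauli operators with probabilities $\mathbf q=(q_0,\dots,q_3)$. Then $J$ and $J^\Gamma$ are Bell-diagonal, with eigenvalues $q_j$ and $1/2-q_j$. Depolarization has $\mathbf q=(1-q,q/3,q/3,q/3)$ with $q=3p/4$. Dephasing has $\mathbf q=(1-p/2,0,0,p/2)$.

For a thermal bath with mean excitation $\bar n$, put $\nu=\bar n/(2\bar n+1)$. The levels $|0\rangle$ and $|1\rangle$ survive with probabilities $u$ and $v$, and coherences are multiplied by $c$, where

$$u=1-\nu p,\qquad v=1-(1-\nu)p,\qquad c=\sqrt{1-p}.$$

Note that $v\le u$ and $uv-c^2=\nu(1-\nu)p^2$.

To handle random inputs, write an operator on $RS$ as $X=\sum|i\rangle\langle j|\otimes X_{ij}$ and define

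$$\hat G(X)=\sum_{ij}g_i\bar g_jX_{ij},\qquad G(X)=\hat G(X)-\operatorname{Tr}_RX .$$

The map $\hat G$ preserves positivity and does not increase rank. Moreover,

$$\Lambda(\psi)=\frac{D}{\|g\|^2}\,\hat G(J^{\otimes N}),\qquad \frac D{\|g\|^2}=1+O(ND^{-1/2})\ \text{ w.h.p.}\tag{2}$$

Let $\mu(W)=\max\{\|W\|,\|W^\Gamma\|,\|\operatorname{Tr}_RW^2\|^{1/2}\}$. Appendix A proves the following facts for deterministic Hermitian operators in dimension $2^{O(N)}$.

- **(F1)** If $\pm X\le Y$, then $\|X^\Gamma\|\le\|\operatorname{Tr}_RY\|$. Also, $\operatorname{Tr}_R(X^\Gamma)^2=\operatorname{Tr}_RX^2$ for every $X$.
- **(F2)** With probability at least $1-e^{-N^2}$, $\|G(W)\|\le CN^2\mu(W)$.
- **(F3)** W.h.p., $|\operatorname{Tr}G(W)G(X)|\ge|\operatorname{Tr}WX|/N$.
- **(F4)** For every invertible state $\sigma$ on $S$, $\mathbb E\|G(X)\|_1\le2\|\sigma^{-s/2}X\sigma^{-s/2}\|_r$.
- **(F5)** Let $J$ be Bell-diagonal and $X=(\mathbb 1_M/M)\otimes J^{\otimes n}$, with the $M$-dimensional factor included in $R$. Put $\epsilon=\max\{2^{ns}\|X\|_r,\,2^n\|X^\Gamma\|\}$. With probability at least $1-e^{-N^2}$, $\hat G(X)\ge(1-CN^2\epsilon)\,\mathbb 1/2^n$.

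For a product of $n$ one-site states with entropy $h$ per site, the *typical projector* selects the eigenvalues in $[2^{-n(h+\delta)},2^{-n(h-\delta)}]$. For fixed $\delta>0$ it captures a weight tending to one.

## IV. Bounds on the robustness of entanglement

### A. GHZ states in a thermal bath

We first prove the following.

> **(i)** For every GHZ-diagonal $\rho$, every convex quantifier and $p<1$,
> $$E[\Lambda(\rho)]\le\kappa_T^N E_{\max},\qquad \kappa_T=\max\Big\{\sqrt{1-p},\ \frac{1-p}{1-(1-\nu)p}\Big\}.$$
> For $p<3/4$ this is optimal up to a constant factor.

Let $K=\operatorname{diag}(\sqrt{\kappa_T},c/\sqrt{\kappa_T})$. From $v\le u$ and $c^2\le uv$ we get $\kappa_T\le u$ and $c^2/\kappa_T\le v$. Both $\Lambda$ and conjugation by $K^{\otimes N}$ multiply each $|k\rangle\langle\bar k|$ by $c^N$. Hence $\Lambda(\rho)-K^{\otimes N}\rho K^{\otimes N}$ is diagonal with nonnegative entries, and so is separable. It follows that

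$$w[\Lambda(\rho)]\le\operatorname{Tr}K^{\otimes N}\rho K^{\otimes N}\le\kappa_T^N.$$

For optimality, take $\alpha|\mathbf 0\rangle+\beta|\mathbf 1\rangle$, with $\mathbf 0=0\cdots0$ and $\mathbf 1=1\cdots1$. Let $\sigma\le\Lambda(\rho)$ be fully separable, and let the string $l$ contain $\lfloor N/2\rfloor$ ones. The populations of $l$ and $\bar l$ in $\Lambda(\rho)$ are at most $2^{1-N}$. Separability and Cauchy–Schwarz give, as in [13],

$$|\sigma_{\mathbf{01}}|\le(\sigma_{ll}\,\sigma_{\bar l\bar l})^{1/2}\le2^{1-N}=o(c^N).$$

For large $N$, the positive operator $\Delta=\Lambda(\rho)-\sigma$ thus has $|\Delta_{\mathbf{01}}|\ge|\alpha\beta|c^N/2$. It also has $\Delta_{\mathbf{11}}\le v^N$, because $1-u\le v$. Therefore

$$\operatorname{Tr}\Delta\ge\max\{2|\Delta_{\mathbf{01}}|,\ |\Delta_{\mathbf{01}}|^2/\Delta_{\mathbf{11}}\}\ge|\alpha\beta|^2\kappa_T^N/4,$$

which proves (i).

The state-independent factor in [2] is $u^N$. Bound (i) is exponentially smaller at every positive temperature and every $0<p<1$. At infinite temperature it replaces $(1-p/2)^N$ by $(1-p)^{N/2}$.

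### B. Random states under an arbitrary channel

For random states the entanglement weight need not decay at all.

> **(ii)** Let $I>0$. There is a projector $\Theta$, depending on $\psi$, such that in probability
> $$\operatorname{Tr}\Theta\Lambda(\psi)\to1,\qquad \max_{\sigma\ \mathrm{PPT}}\operatorname{Tr}\Theta\sigma\to0.$$
> In particular, $w[\Lambda(\psi)]\to1$.

Let $\Pi_A$ and $Q_A$ be typical projectors of $J^{\otimes a}$ and $\omega^{\otimes a}$, and put $Y_A=Q_A\Pi_AQ_A$. Then

$$\operatorname{Tr}_RY_A\le2^{a(H(J)+\delta)}Q_A\omega^{\otimes a}Q_A\le\eta\mathbb 1,\qquad\eta=2^{-a(I-2\delta)}.$$

The analogous $Y_B$ obeys the same bound, since $b\ge a$. Set $Y=Y_A\otimes Y_B$ and $V=\hat G(Y)\ge0$.

We have $V^{T_A}=\hat G(Y')$ with $Y'=\overline{Y_A^\Gamma}\otimes Y_B$, where the bar is complex conjugation. By (F1), $\mu(Y')\le\eta$. Then (F2) gives $\|V^{T_A}\|\le\mathrm{poly}\cdot\eta$ w.h.p. Let $\Theta$ project onto the eigenvalues of $V$ above $\sqrt\eta$. Every PPT state satisfies

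$$\operatorname{Tr}\Theta\sigma\le\eta^{-1/2}\operatorname{Tr}V^{T_A}\sigma^{T_A}\le\mathrm{poly}\cdot\sqrt\eta .$$

Next put $\Pi=\Pi_A\otimes\Pi_B$, $Q=Q_A\otimes Q_B$ and $J'=Q\Pi J^{\otimes N}\Pi Q$. Typicality gives $\|J'-J^{\otimes N}\|_1\to0$. By (2) and (F4) with $s=0$, $\|\hat G(J')-\Lambda(\psi)\|_1\to0$ in probability.

Finally, $\hat G(J')\le2^{-N(H(J)-\delta)}V$, and $V$ has rank at most $2^{N(H(J)+\delta)}$. Hence

$$\operatorname{Tr}(\mathbb 1-\Theta)\hat G(J')\le2^{2N\delta}\sqrt\eta ,$$

which tends to zero for small $\delta$. This proves (ii).

The threshold is sharp: for $I<0$, decoupling [10] makes $\Lambda(\psi)$ exponentially close in trace norm to the product state $\omega^{\otimes N}$. Statement (ii) applies to dephasing for all $p<1$ and to a zero-temperature bath for $p<1/2$.

### C. Random states under depolarization

Closeness in trace norm does not control $w$. For that we need an operator inequality.

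> **(iii)** For a unital qubit channel, w.h.p. all convex quantifiers obey
> $$E[\Lambda(\psi)]\le\mathrm{poly}\cdot\kappa^NE_{\max},\qquad \kappa=\max\Big\{\min_s2^s\|\mathbf q\|_r,\ 1-2\min_jq_j\Big\}.$$
> If $I<0$ and all $q_j>0$, then $\kappa<1$.

Apply (F5) with $M=1$, $n=N$ and the optimal $s$, so that $\epsilon=\kappa^N$. Since $\kappa\ge2^{-1/2}$, the normalization error in (2) is absorbed, and

$$\Lambda(\psi)\ge(1-\mathrm{poly}\cdot\kappa^N)\,\mathbb 1/D.$$

Now use (1). The last assertion holds because $s+\log\|\mathbf q\|_r$ vanishes at $s=0$ with slope $1-H(\mathbf q)=I$.

For depolarization, let $q_*\approx0.1893$ be the hashing point, where $H(\mathbf q)=1$. Put $p_*=4q_*/3\approx0.2524$. Then $w\to1$ for $p<p_*$ by (ii), and $w$ is exponentially small for $p>p_*$ by (iii). For $p\ge2/3$ the channel breaks entanglement and $w=0$. In between we have:

> **(iv)** For $p_*<p\le0.6$, bound (iii) has the optimal exponent:
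> $$w[\Lambda(\psi)]\doteq\kappa^N,\qquad\kappa=\Big(\frac q{q_*}\Big)^{q_*}\Big(\frac{1-q}{1-q_*}\Big)^{1-q_*}.\tag{3}$$
> For every $p<2/3$, w.h.p. $w[\Lambda(\psi)]\ge(1-3p/4)^N/\mathrm{poly}$.

Hölder's inequality gives $2^s\|\mathbf q\|_r\ge q_0+q_1=1-2\min_jq_j$, so only the first term in $\kappa$ matters. Choose $r$ such that

$$[3(1-q)/q]^r=3(1-q_*)/q_* .$$

For $p_*<p\le0.6$ this $r$ lies in $(1,2]$. The distribution proportional to $q_j^r$ is then the hashing distribution, of entropy one. Substitution shows that $2^s\|\mathbf q\|_r$ equals the expression in (3), which gives the upper bound.

For the lower bound, let $W$ project onto the Bell states labelled by Pauli strings of weight $k=\lfloor q_*N\rfloor$. Its rank is $\binom Nk3^k\le D$, so $\operatorname{Tr}_RW\le\mathbb 1$ and $\mu(W)\le1$. Also,

$$\operatorname{Tr}WJ^{\otimes N}=\binom Nkq^k(1-q)^{N-k}\ge\kappa^N/\mathrm{poly}.$$

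We use $G(W)$ as a witness. For a pure product state $\varphi=\bigotimes_i\varphi_i$,

$$\operatorname{Tr}\varphi\,G(W)=\langle g|Y_\varphi|g\rangle-\operatorname{Tr}Y_\varphi,\qquad Y_\varphi=D^{-1}\sum_{|P|=k}P\varphi P .$$

For $x>0$, the last sum is at most $x^{-k}\bigotimes_i[\varphi_i+x(2\cdot\mathbb 1-\varphi_i)]$. Taking $x=0.15$ gives

$$\|Y_\varphi\|_2\le2^{-N}x^{-k}\,[(1+x)^2+4x^2]^{N/2}\le0.852^N .$$

By Bernstein's inequality, $|\operatorname{Tr}\varphi\,G(W)|$ exceeds $N^2\|Y_\varphi\|_2$ with probability $e^{-\Omega(N^2)}$.

Let $m$ be the maximum of $|\operatorname{Tr}\varphi\,G(W)|$ over all product states. Choose $O(N^2)$ points on each Bloch sphere so that every pure state differs from one of them by $t(\chi_+-\chi_-)$, with $\chi_\pm$ pure and $t\le1/(4N)$. Replacing the factors one at a time shows that $m$ is at most twice the maximum over the resulting $e^{O(N\log N)}$ products. A union bound gives $m\le2N^2\,0.852^N$ w.h.p.

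The optimal decomposition defining $w$ implies

$$|\operatorname{Tr}G(W)\Lambda(\psi)|\le m+w\,\|G(W)\|.$$

By (2) and (F3), the left side is at least $\kappa^N/\mathrm{poly}-2m$. Here we used $|\operatorname{Tr}G(W)|/D\le m$. For $p_*<p\le0.6$ we have $\kappa\ge0.86$, so $m$ is negligible, and (F2) yields (3).

Repeating the argument with $k=0$ gives the signal $(1-q)^N$ and $\|Y_\varphi\|_2=2^{-N}$. This proves the last assertion of (iv).

Random states thus exceed the factor $(1-p)^N$ exponentially for all $0<p<2/3$.

## V. Negativity of random states

### A. The exponent for every channel and cut

For Hermitian $X$ on one copy of $RS$, define

$$f_s(X)=\log\inf_\sigma\|\sigma^{-s/2}X\sigma^{-s/2}\|_r ,$$

where $\sigma$ runs over invertible states on $S$. For a state, $-f_s/s$ is the sandwiched Rényi conditional entropy of order $r$. We also need $f_s$ for the operator $J^\Gamma$, which is generally not positive.

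> **(v)** For every channel, $N^{-1}\log\|\Lambda(\psi)^{T_A}\|_1$ converges in probability to $\max\{0,\gamma(\theta)\}$, where
> $$\gamma(\theta)=\min_s\min\big\{\theta f_s(J^\Gamma)+(1-\theta)f_s(J),\ \ \theta f_s(J)+(1-\theta)f_s(J^\Gamma)\big\}.$$

By (2), the partial transpose is $D\hat G(L)/\|g\|^2$, with

$$L=(\overline{J^\Gamma})^{\otimes a}\otimes J^{\otimes b}.\tag{4}$$

Its trace norm is at least one, and $\|\operatorname{Tr}_RL\|_1=1$. It therefore suffices to show that $\|G(L)\|_1\doteq2^{N\gamma}$.

Conjugating $g$ shows that $G(L)$ and $G(L^\Gamma)$ have the same law. Applying (F4) to both, with product $\sigma$, and using Markov's inequality gives the upper bound. Appendix B constructs a witness that attains it.

The same construction gives two closed forms.

> **(vi)** For every channel, $\gamma(1/2)=f_{1/2}(J)$. If $I>0$ and $\theta\le I/(I+\log d)$, then $\gamma(\theta)=\theta\log\|J^\Gamma\|_1$.

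For unital qubit channels one may take $\sigma=\mathbb 1/2$, so $f_s(X)$ can be replaced by $s+\log\|X\|_r$ (Appendix B). The initial negativity is $\doteq d^{\theta N}$. The normalized negativity $\mathrm{Neg}(p)/\mathrm{Neg}(0)$ studied in [2] therefore scales as follows, in the sense of $\doteq$.

| Channel | Balanced cut | Cut with $\theta\le I/(I+1)$, $I>0$ |
|---|---|---|
| Dephasing, $p<1$ | $\big[\frac{1+(1-p)^2}2\big]^{N/2}$ | $(1-p/2)^{\theta N}$ |
| Depolarization, $p<1-1/\sqrt3$ | $\big[\frac{1+3(1-p)^2}4\big]^{N/2}$ | $(1-3p/4)^{\theta N}$ |

For a thermal bath, the optimal $\sigma$ in $f_{1/2}(J)$ is diagonal, by phase covariance and convexity. The balanced-cut law is $z^{N/2}$ whenever $z>1/2$, where

$$z=\frac18\min_{0<y<1}\Big[\frac{u^2+(1-v)^2}y+\frac{v^2+(1-u)^2}{1-y}+\frac{2(1-p)}{\sqrt{y(1-y)}}\Big].$$

These laws account for the dependence on the partition seen in [2]. Balanced cuts decay exponentially in $N$. For sufficiently unbalanced cuts, only the size of the smaller side enters the exponent.

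### B. Sudden death under depolarization

The negativity survives past the point where $\gamma$ vanishes. Its disappearance has a separate threshold.

> **(vii)** Let $p_c(\theta)$ solve
> $$(2-p)^\theta(4-3p)^{1-\theta}=2 .$$
> W.h.p., the depolarized random state has positive negativity if $p<p_c$ and is PPT if $p>p_c$. If $\theta\le0.3$ and $p>p_c$, it is w.h.p. separable across the cut.

The threshold rises from $p_c(1/2)=(5-\sqrt{13})/3\approx0.465$ to $2/3$ as $\theta\to0$. For the proof, put

$$\lambda=1-p,\qquad \ell=\Big(\frac{1+\lambda}2\Big)^a\Big(\frac{1+3\lambda}2\Big)^b,\qquad\xi=\frac{1+3\lambda^2}2 .$$

The eigenvalues of $J$ and $J^\Gamma$ give $D\mu(L)=\max\{\ell,\xi^{N/2}\}$.

If $p>p_c$, then $\ell$ is exponentially small. Also $(1+\lambda)(1+3\lambda)<4$, which forces $\xi<1$. By (F2), $\|G(L)\|=o(1/D)$, so $\hat G(L)=\mathbb 1/D+G(L)$ is positive.

If $p<p_c$, then $\lambda>1/3$ and $\ell$ is exponentially large. Depolarization followed by transposition is a combination of Pauli conjugations. The coefficient is $(1-3\lambda)/4$ for $\sigma_y$ and $(1+\lambda)/4$ for the other three. Hence

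$$\Lambda(\psi)^{T_A}=\sum_Pc_P\,P\psi P,\qquad\sum_Pc_P=1,\qquad\sum_Pc_P^2\le1.$$

Let $P_0$ be $\sigma_y$ on one qubit of $A$, and label strings up to phases. Then

$$\operatorname{Tr}\big[P_0\psi P_0\,\Lambda(\psi)^{T_A}\big]=-\frac{3\lambda-1}{1+\lambda}\,\frac\ell D+\sum_{P\neq\mathbb 1}c_{P_0P}\langle P\rangle_\psi^2 .\tag{5}$$

For nonidentity strings, the fourth Haar moment is

$$\mathbb E\langle P\rangle_\psi^2\langle P'\rangle_\psi^2=\frac{D+4+2e_{PP'}+2D\delta_{PP'}}{(D+1)(D+2)(D+3)},$$

where $PP'=e_{PP'}P'P$. The sign matrix $e$ is a submatrix of a Hadamard matrix of order $D^2$, so $\|e\|\le D$. The sum in (5) therefore has second moment $O(D^{-2})$, and (5) is negative w.h.p.

It remains to prove separability. Depolarization of $A$ keeps a subset $U$ with probability $\pi_U=\lambda^{|U|}(1-\lambda)^{a-|U|}$ and randomizes the rest. Let $n=2^{|U|}$. The projectors $\varphi$ of $n+1$ mutually unbiased bases of $U$ satisfy [14]

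$$X=\sum_\varphi\operatorname{Tr}(\varphi X)\,\varphi-\operatorname{Tr}(X)\,\mathbb 1.$$

The $U$ term of $\hat G(J^{\otimes N})$ is thus

$$\Big[\sum_\varphi\varphi\otimes B_\varphi-\mathbb 1_U\otimes B_0\Big]\otimes\frac{\mathbb 1_{A\setminus U}}{2^{a-|U|}} .$$

Here $nB_\varphi$ and $B_0$ are distributed as $\hat G[(\mathbb 1_M/M)\otimes J^{\otimes b}]$, with $M=2^a/n$ and $M=2^a$ respectively. Apply (F5) with $s=1/2$ to the former, noting that $(1+\lambda)^2/4\le\xi$, and (F2) to the latter. A union bound gives, w.h.p. for all $U$ and $\varphi$,

$$2^bnB_\varphi\ge(1-\epsilon_U)\mathbb 1,\qquad2^bB_0\le(1+\epsilon_0)\mathbb 1,$$

$$\epsilon_U=CN^2\xi^{b/2}(n/2^a)^{1/2},\qquad\epsilon_0=CN^2\max\Big\{2^{-a}\Big(\frac{1+3\lambda}2\Big)^b,\ 2^{-a/2}\xi^{b/2}\Big\}.$$

Each term is consequently a separable positive operator plus $[1-(n+1)\epsilon_U-n\epsilon_0]\,\mathbb 1/D$. Averaged with weights $\pi_U$, the bracket is at least

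$$1-\mathrm{poly}\cdot\Big[\ell+\Big(2\lambda+\frac{1-\lambda}{\sqrt2}\Big)^a\xi^{b/2}\Big].$$

For $\theta\le0.3$ and $p>p_c$ we have $\lambda<0.44$. The second term is then at most $1.28^a\,0.7904^{b/2}$, which is exponentially small because $1.28^{0.3}\,0.7904^{0.35}<1$. The average is positive, and (vii) follows.

## VI. Conclusions

We have obtained the optimal thermal bound for GHZ-diagonal states and corresponding sharp laws for random states. For convex quantifiers, random states have a robust phase that ends at zero coherent information. Their logarithmic negativity per particle follows a one-particle formula for every channel and cut.

Several cases remain open. For $0.6<p<2/3$, our upper and lower bounds on $w$ do not match. Where $\gamma\le0$ but the state is not PPT, we have not determined the decay rate of the negativity. For $\theta>0.3$, we have not located the separability threshold.

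## Appendix A: Proofs of (F1)–(F5)

**(F1).** The maps $Z\mapsto\operatorname{Tr}(Z)\mathbb 1\pm Z^T$ are completely positive. Applying them on $R$ to the positive operators $(Y\pm X)/2$ gives $\pm X^\Gamma\le\mathbb 1\otimes\operatorname{Tr}_RY$. Both partial traces in the second assertion equal $\sum_{ij}X_{ij}X_{ji}$.

**(F2).** We iterate the noncommutative Khintchine inequality, as in [15]. For matrices of dimension at most $n$ and $t\ge2$, it states

$$\Big(\mathbb E\Big\|\sum_ig_iA_i\Big\|^t\Big)^{1/t}\le C\sqrt{t+\log n}\,\max\Big\{\Big\|\sum A_iA_i^\dagger\Big\|,\Big\|\sum A_i^\dagger A_i\Big\|\Big\}^{1/2}.$$

Let $g'$ be an independent copy of $g$, and put $x=(g+g')/\sqrt2$ and $y=(g-g')/\sqrt2$. These are independent standard Gaussian vectors, and

$$g_i\bar g_j-g'_i\bar g'_j=x_i\bar y_j+y_i\bar x_j.$$

By Jensen's inequality, the $t$-th moment norm of $G(W)$ is at most twice that of $\sum x_i\bar y_jW_{ij}$. Apply Khintchine in $x$, and then in $y$ to the resulting block row and block column. The four terms obtained are $\|W\|$, $\|W^\Gamma\|$ and, twice, $\|\operatorname{Tr}_RW^2\|^{1/2}$. Take $t=N^2$ and use Markov's inequality.

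**(F3).** The variables $g_i\bar g_j-\delta_{ij}$ are orthonormal. Hence $Z=\operatorname{Tr}G(W)G(X)$ has mean $\operatorname{Tr}WX$. It is a real polynomial of degree at most four in Gaussian variables. The Carbery–Wright inequality [16] gives $\Pr(|Z|<\varepsilon\,\mathbb E|Z|)\le C\varepsilon^{1/4}$. Take $\varepsilon=1/N$.

**(F4).** This is the interpolation argument of [10]. For arbitrary $X$, orthonormality gives $\mathbb E\|G(X)\|_2^2=\|X\|_2^2$. Cauchy–Schwarz on rank-one operators gives $\mathbb E\|G(X)\|_1\le2\|X\|_1$. Riesz–Thorin interpolation yields $\mathbb E\|G(X)\|_r\le2\|X\|_r$. Now apply Hölder's inequality to

$$G(X)=\sigma^{s/2}\,G(\sigma^{-s/2}X\sigma^{-s/2})\,\sigma^{s/2}.$$

**(F5).** Split $X=X_>+X_\le$ at the eigenvalue $t=2^{n(s-1)}\|X\|_r\le\epsilon/2^n$. Then

$$\operatorname{Tr}X_>\le t^{1-r}\|X\|_r^r\le\epsilon,\qquad\operatorname{Tr}X_\le^2\le t^{2-r}\|X\|_r^r\le\epsilon^2/2^n .$$

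Every function of $X$ has an $S$ marginal proportional to the identity. With (F1), this gives $\mu(X_\le)\le2\epsilon/2^n$ and $\operatorname{Tr}_RX_\le\ge(1-\epsilon)\mathbb 1/2^n$. Since $\hat G(X)\ge\hat G(X_\le)$, (F2) completes the proof.

## Appendix B: Lower bound in (v) and proof of (vi)

**One particle.** Let $X$ be Hermitian with $\operatorname{Tr}_RX>0$. For $s>0$, the norm defining $f_s(X)$ diverges as $\sigma$ becomes singular, as one sees by taking its partial trace. The infimum is therefore attained and is continuous in $s>0$. Hölder's inequality gives $f_s\ge f_0-s\log d$, so the minimum defining $\gamma$ is attained too.

For an optimal $\sigma$, put $K=2^{-f_s(X)}\sigma^{-s/2}X\sigma^{-s/2}$ and $\tau=|K|^r$. Then $\tau$ is a state, and

$$\operatorname{Tr}_R\tau=\sigma .\tag{B1}$$

At $s=0$ we take this as the choice of $\sigma$. For $s>0$, note that $2^{f_s}$ is the minimum of $\|MXM^\dagger\|_r\,[\operatorname{Tr}(M^\dagger M)^{-1/s}]^s$ over invertible $M$ on $S$. Along $M=e^{tZ}\sigma^{-s/2}$ with $Z$ Hermitian, its logarithmic derivative at $t=0$ is $2\operatorname{Tr}\tau Z-2\operatorname{Tr}\sigma Z$. This must vanish, which is (B1).

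Differentiation at fixed $\sigma$ also gives

$$\frac d{dt}\Big|_{t=s}\log\|\sigma^{-t/2}X\sigma^{-t/2}\|_{1/(1-t)}=H(\sigma)-H(\tau).\tag{B2}$$

This is valid at $s=0$ as well, because the rank is constant in $t$.

**Reduction.** From now on $K,\tau,\sigma$ denote the $N$-fold products associated with (4). Let $h$ and $h'$ be the limiting entropies per site of $\sigma$ and $\tau$, with typical projectors $Q$ and $\Pi$. Let $F(s)$ be the first expression in $\gamma$. The second is the corresponding one for $L^\Gamma$.

Since $L$ and $L^\Gamma$ can be exchanged, we may assume $\gamma=F(s)$. Optimality of $s$ and (B2) leave two cases.

1. We have $s<1/2$. Then $h=h'$ if $s>0$, and $h\ge h'$ if $s=0$.
2. We have $s=1/2$. Both expressions coincide there, with the same $\sigma$, so both are minimal. Then $h\le h'$ and $h\le h''$, where $h''$ is the entropy per site of $(K^\Gamma)^2$.

Multiplying $G(L)$ on both sides by $Q\sigma^{-s/2}$ gives

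$$\|G(L)\|_1\ge2^{N[F(s)-s(h+\delta)]-o(N)}\,\|G(QKQ)\|_1 .$$

By (F2) and (F3), it now suffices to find, for each $\delta>0$, a Hermitian $W$ with

$$\mu(W)\le2^{2N\delta},\qquad\operatorname{Tr}WQKQ\ge\tfrac12\,2^{Ns(h-\delta)}\tag{B3}$$

for large $N$. In both cases we use that, by Hölder's inequality and (B1),

$$\|K-QKQ\|_r\le2\|(\mathbb 1-Q)\tau^{1/2}\|_2\to0 .\tag{B4}$$

**Case 1.** Put $Z=\operatorname{sgn}(K)\,\tau^s\,\Pi$ and $W=2^{Ns(h'-\delta)}QZQ$. Both $\pm W$ and $W^2$ are at most $Q\Pi Q$, and

$$\operatorname{Tr}_RQ\Pi Q\le2^{N(h'+\delta)}Q\sigma Q\le2^{2N\delta}\mathbb 1 .$$

Thus (F1) gives the bound on $\mu(W)$. Also $\|Z\|_{1/s}\le1$ and $\operatorname{Tr}ZK=\operatorname{Tr}\Pi\tau\to1$. By (B4), $\operatorname{Tr}ZQKQ\to1$. Since $sh'=sh$, (B3) follows.

**Case 2.** Here the large eigenvalues of $K$ and of $K^\Gamma$ must be removed simultaneously. Fact (F1) acts as an uncertainty principle that allows this, in the spirit of the truncation method of [17].

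Let $m=2^{N(h-\delta)}$. Let $K_>$ and $K'_>$ be the parts of $K$ and $K^\Gamma$ with eigenvalues of modulus above $m^{-1/2}$. Because $h',h''\ge h$, both tend to zero in Hilbert–Schmidt norm. Define

$$W=\sqrt m\;Q\big[K-K_>-(K'_>)^\Gamma\big]Q .$$

We have $\sqrt m\,|K_>|\le mK^2$ and $\sqrt m\,|K'_>|\le m(K^\Gamma)^2$. After compression by $Q$, both right sides have partial trace $mQ\sigma Q\le\mathbb 1$. By (F1), the partial transposes of $\sqrt m\,QK_>Q$ and $\sqrt m\,QK'_>Q$ have norm at most one. Hence $\|W\|\le2$ and $\|W^\Gamma\|\le2$.

The norm $\|\operatorname{Tr}_R(\cdot)^2\|^{1/2}$ is at most one on each of $\sqrt m\,Q(K-K_>)Q$ and $\sqrt m\,Q(K'_>)^\Gamma Q$. So $\mu(W)\le2$. Finally, (B4) gives $\operatorname{Tr}WQKQ=\sqrt m\,(1-o(1))$. This establishes (B3) and completes (v).

The two constructions use only (B1) and the stated entropy conditions. For Bell-diagonal $X$, the choice $\sigma=\mathbb 1/2$ satisfies (B1) at every $s$. The whole proof can then be run with that choice, as claimed in Sec. V.

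**Proof of (vi).** Take $s=0$. Coherent information is at least $-\log d$, so $h-h'\ge(1-\theta)I-\theta\log d$. When this is nonnegative, Case 1 gives $\gamma\ge F(0)=\theta\log\|J^\Gamma\|_1$. The reverse inequality holds by definition.

Now take $\theta=s=1/2$, so that $h'=h''$. Let $\Pi'$ be the typical projector of $(K^\Gamma)^2$. Both

$$K_1=Q\Pi KQ\qquad\text{and}\qquad K_2=Q(\Pi'K^\Gamma)^\Gamma Q$$

approach $K$ in Hilbert–Schmidt norm, so $\operatorname{Tr}K_1K_2\to1$. On the other hand, typicality and (F1) give

$$\|K_1\|_1\le2^{N(h'+\delta)/2},\qquad\|K_2\|\le2^{N(h'+\delta)/2-N(h-\delta)} .$$

As $\delta$ is arbitrary, $h'\ge h$. Case 2 applies and yields $\gamma(1/2)=F(1/2)=f_{1/2}(J)$.
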